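# Gluing symmetric edge polytopes without Gröbner bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Alì, Delucchi and Michałek proved that gluing a bipartite graph to another graph along an edge multiplies the $h^*$-polynomials of their symmetric edge polytopes and divides by $1+t$. We give a one-page proof that counts lattice points directly and uses no toric algebra, triangulation or facet description. The method also gives a gluing formula for two arbitrary graphs. We add short self-contained proofs of the other two theorems of their paper, on coordinate sections and on wheels.

## 1. Results and previous work

Graphs are finite, simple and connected. The *roots* of $G=(V,E)$ are the vectors $\pm(\mathbf e_u-\mathbf e_v)\in\mathbb R^V$ with $uv\in E$. Their convex hull is the *symmetric edge polytope* $P_G$; for a single vertex we put $P_G=\{0\}$. It has dimension $|V|-1$, and its $h^*$-polynomial $h_G$ is defined by
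$$\sum_{n\ge0}\#(nP_G\cap\mathbb Z^V)\,t^n=\frac{h_G(t)}{(1-t)^{|V|}}.$$
We write $G=G_1\cup_eG_2$ if $G$ is the union of two graphs that share only the edge $e$ and its endpoints.

Our main subject is the gluing theorem of D'Alì, Delucchi and Michałek.

**Theorem 1** ([DDM, Theorem 4.17]; Theorem 44 in the journal version). *If $G=G_1\cup_eG_2$ and $G_2$ is bipartite, then*
$$h_G=\frac{h_{G_1}h_{G_2}}{1+t}.$$
*In particular, $h_G$ is real-rooted if $h_{G_1}$ and $h_{G_2}$ are.*

**Previous proofs.** Ohsugi and Tsuchiya [OT1, Corollary 4.5] proved the case of two bipartite graphs. The proof in [DDM] starts from the Gröbner basis of the toric ideal found by Higashitani, Jochemko and Michałek [HJM]. A case analysis shows that cycles passing through both graphs give redundant initial terms. The Hilbert series is then factored, and it equals the Ehrhart series because the initial ideal is squarefree. Davis, Higashitani and Ohsugi [DHO, Theorem 3.5] extended the theorem to regular matroids by the same method. I know of no earlier proof by another method.

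**What is new.** Section 2 proves Theorem 1 from the definitions. We choose a shortest lattice point on each lattice line parallel to the root of $e$. Parity and convexity show that length grows by exactly one with each step away from that point, and this factors the Ehrhart series.

The same idea removes the bipartiteness hypothesis. Write $G/e$ for the contraction, with parallel edges merged. The following formula appears to be new.

**Theorem 2.** *For every $G=G_1\cup_eG_2$,*
$$h_G=h_{G_1}h_{G_2/e}+h_{G_1/e}h_{G_2}-(1+t)\,h_{G_1/e}h_{G_2/e}.$$

We also reprove the other two theorems of [DDM]. Let $d$ be the path metric of $G$. The *Kantorovich–Rubinstein polytope* of $W\subseteq V$ is
$$K(W)=\operatorname{conv}\bigl(\{0\}\cup\{p_{ij}:i,j\in W,\ i\ne j\}\bigr),\qquad p_{ij}=\frac{\mathbf e_i-\mathbf e_j}{d(i,j)}.$$
Including $0$ matters only when $|W|\le1$.

**Theorem 3** ([DDM, Theorem 2.5]). *For every $W\subseteq V$, we have $P_G\cap\mathbb R^W=K(W)$.*

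The proof in [DDM] decomposes an acyclic flow into paths. A shorter classical route, standard for Lipschitz-free spaces [W], combines duality with McShane's extension theorem [M]. Section 4 uses one identity and the triangle inequality. It is the primal counterpart of extending a Lipschitz function by one point, so its gain over the classical route is only that it avoids duality and the extension theorem.

**Theorem 4** ([DDM, Theorem 4.24]). *For the wheel with $n\ge3$ spokes, the normalized volume of $P_G$ is $(1+\sqrt3)^n+(1-\sqrt3)^n$ if $n$ is odd, and $2$ less than this if $n$ is even.*

The proof in [DDM] uses Gröbner bases facet by facet, followed by the cyclic Goulden–Jackson method. Ohsugi and Tsuchiya [OT2] derived the result, and a generalization to suspensions of cactus graphs, from hypergraph interior polynomials. Section 5 keeps their ideas of splitting into orthants and counting matchings [OT1, OT2], but replaces interior polynomials by an explicit dissection.

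Sections 2, 4 and 5 are independent of each other.

## 2. Proof of the gluing theorem

The roots of $G$ generate the lattice $L_G=\{x\in\mathbb Z^V:\sum_v x_v=0\}$. Define the *length* $\|x\|_G$ of $x\in L_G$ as the least number of roots, with repetition allowed, whose sum is $x$.

The following lemma is the familiar integrality of minimum-cost flows. We include its proof.

**Lemma.** *For $x\in L_G$ and real $s\ge0$, we have $x\in sP_G$ if and only if $\|x\|_G\le s$.*

*Proof.* Since $0\in P_G$, the points of $sP_G$ are the combinations $\sum\lambda_rr$ of roots with $\lambda_r\ge0$ and $\sum\lambda_r\le s$. This gives the "if" direction.

Conversely, represent $x$ in this way using as few roots as possible. Suppose these roots satisfy a nontrivial relation $\sum c_rr=0$, and choose its sign so that $\sum c_r\ge0$. Then $\lambda-\varepsilon c$, with $\varepsilon=\min_{c_r>0}\lambda_r/c_r$, is such a representation using fewer roots, a contradiction.

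So the roots used are linearly independent, and they come from distinct edges of a forest. The coefficient of the edge at a leaf $v$ is $\pm x_v$, an integer. Subtracting that term and repeating shows that every $\lambda_r$ is an integer. Hence $\|x\|_G\le s$. ∎

Thus length is the restriction to $L_G$ of the norm with unit ball $P_G$. In particular, it is convex along lines. Also, each $x\in L_G$ contributes $t^{\|x\|_G}/(1-t)$ to the series defining $h_G$, so
$$h_G=(1-t)^{|V|-1}S_G,\qquad\text{where}\quad S_G=\sum_{x\in L_G}t^{\|x\|_G}.\tag{1}$$

*Proof of Theorem 1.* Write $L_i\subseteq L_G$ and $\|\cdot\|_i$ for the lattice and length of $G_i$, and let $a$ be a root of $e$. Then $L_G=L_1+L_2$ and $L_1\cap L_2=\mathbb Za$. The roots of $G$ are those of $G_1$ together with those of $G_2$, so
$$\|x+y\|_G=\min_{k\in\mathbb Z}\bigl(\|x-ka\|_1+\|y+ka\|_2\bigr)\qquad(x\in L_1,\ y\in L_2).\tag{2}$$

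Choose a shortest element in each coset of $\mathbb Za$ in $L_2$, and let $M$ be the set of chosen elements. We claim that
$$\|m+ka\|_2=\|m\|_2+|k|\qquad(m\in M,\ k\in\mathbb Z).\tag{3}$$
Every root of $G_2$ has coordinate sum $\pm1$ over a fixed colour class. Hence $\|y\|_2$ has the parity of the coordinate sum of $y$ over that class, and so $\|m\pm a\|_2\ne\|m\|_2$. Since $m$ is shortest, $\|m\pm a\|_2\ge\|m\|_2+1$. Convexity now gives "$\ge$" in (3), and the triangle inequality gives "$\le$".

Substituting (3) into (2) and using the triangle inequality in $L_1$, we get
$$\|x+m\|_G=\|m\|_2+\min_k\bigl(\|x-ka\|_1+|k|\bigr)=\|m\|_2+\|x\|_1.\tag{4}$$

Each element of $L_2$ is uniquely of the form $m+ka$. Since $L_G/L_1\cong L_2/\mathbb Za$, each element of $L_G$ is uniquely of the form $x+m$ with $x\in L_1$. So (3) and (4) give
$$S_{G_2}=\frac{1+t}{1-t}\sum_{m\in M}t^{\|m\|_2},\qquad S_G=S_{G_1}\sum_{m\in M}t^{\|m\|_2}.$$
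Therefore $S_G=\frac{1-t}{1+t}S_{G_1}S_{G_2}$. As $|V(G)|=|V(G_1)|+|V(G_2)|-2$, equation (1) turns this into $h_G=h_{G_1}h_{G_2}/(1+t)$. The assertion about real roots follows because $h_G$ divides $h_{G_1}h_{G_2}$. ∎

Two ideas used here are classical. One is the comparison of growth series with Ehrhart series; see [BHV] for root lattices. The other is the factorization of a growth series by shortest coset representatives, as for parabolic subgroups of Coxeter groups [H, §§1.10–1.11].

## 3. Gluing arbitrary graphs

*Proof of Theorem 2.* Let $H$ be any of $G,G_1,G_2$, and let $C=x+\mathbb Za$ be a coset in $L_H$. The function $k\mapsto\|x+ka\|_H$ is convex, has increments in $\{-1,0,1\}$, and tends to infinity in both directions. So the shortest elements of $C$ form a string $m,m+a,\dots,m+\ell a$ with $\ell\ge0$. If $\mu$ is their common length, then
$$\|m+ka\|_H=\mu+\operatorname{dist}(k,[0,\ell]).$$
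Thus $C$ contributes $(c+\ell)\,t^\mu$ to $S_H$, where $c=\frac{1+t}{1-t}$.

Adding the two coordinates at the ends of $e$ identifies $L_H/\mathbb Za$ with $L_{H/e}$. This map sends the roots other than $\pm a$ onto the roots of $H/e$. Hence $\mu$ is the length of the image of $C$, and $\sum_Ct^{\mu}=S_{H/e}$.

Each coset in $L_G$ is uniquely a sum $C_1+C_2$ of cosets in $L_1$ and $L_2$. Let $m_i,\mu_i,\ell_i$ be the data of $C_i$. Equation (2), which did not use bipartiteness, gives
$$
\begin{aligned}
\|m_1+m_2+ka\|_G&=\mu_1+\mu_2+\min_{k_1+k_2=k}\bigl(\operatorname{dist}(k_1,[0,\ell_1])+\operatorname{dist}(k_2,[0,\ell_2])\bigr)\\
&=\mu_1+\mu_2+\operatorname{dist}(k,[0,\ell_1+\ell_2]).
\end{aligned}
$$
So both $\mu$ and $\ell$ add under gluing. Since $c+\ell_1+\ell_2=(c+\ell_1)+(c+\ell_2)-c$, we obtain
$$S_G=\sum_{C_1,C_2}(c+\ell_1+\ell_2)\,t^{\mu_1+\mu_2}=S_{G_1}S_{G_2/e}+S_{G_1/e}S_{G_2}-c\,S_{G_1/e}S_{G_2/e}.$$
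Multiply by $(1-t)^{|V(G)|-1}$ and apply (1). ∎

For example, two triangles glued along an edge give
$$h_G=2(1+4t+t^2)(1+t)-(1+t)^3=1+7t+7t^2+t^3.$$
The normalized volume $h_G(1)=16$ agrees with the formula for two odd cycles in [DDM, Proposition 4.21].

## 4. Coordinate sections

*Proof of Theorem 3.* Every root is some $p_{ij}$, and every $p_{ij}$ is the average of the roots along a shortest path. Hence $P_G=K(V)$. Removing vertices one at a time, it suffices to show that
$$K(W)\cap\{x_v=0\}=K(W\setminus\{v\})\qquad(v\in W).$$
The inclusion "$\supseteq$" is clear.

A vertex of a hyperplane section of a polytope is either a vertex of the polytope or a point where an edge crosses the hyperplane. The vertices of $K(W)$ with $x_v=0$ lie in $K(W\setminus\{v\})$. A crossing edge joins some $p_{iv}$ to some $p_{vj}$, and it crosses at
$$\frac{d(i,v)\,p_{iv}+d(v,j)\,p_{vj}}{d(i,v)+d(v,j)}=\frac{\mathbf e_i-\mathbf e_j}{d(i,v)+d(v,j)}.$$
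This point is $0$ if $i=j$. Otherwise it lies between $0$ and $p_{ij}$, by the triangle inequality. In both cases it belongs to $K(W\setminus\{v\})$. ∎

## 5. Wheels

*Proof of Theorem 4.* Drop the hub coordinate. The lattice becomes $\mathbb Z^n$, the spokes have roots $\pm\mathbf e_i$, and rim edge $i$ has roots $\pm(\mathbf e_i-\mathbf e_{i+1})$. Indices are taken modulo $n$.

Fix an orthant, with signs $\sigma\in\{\pm1\}^n$. Put $u_i=\sigma_i\mathbf e_i$, and let $F$ be the set of rim edges $i$ with $\sigma_i\ne\sigma_{i+1}$. The roots in the orthant are the $u_i$, and the $u_i+u_{i+1}$ with $i\in F$.

Call a matching $N\subseteq F$ *admissible* unless $N=\emptyset$ and $F$ is the whole rim. We dissect the part of $P_G$ in the orthant into unimodular simplices, one for each admissible matching.

**The simplices.** Given an admissible $N$, delete from $F$ every edge $i$ with $i-1\in N$. The remaining edges split the rim vertices into paths, possibly single vertices. Each edge of $N$ is the last edge of its path. Give each path one spoke: at vertex $i$ if its last edge $i$ lies in $N$, and at its last vertex otherwise.

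The result is a spanning tree, so its roots in the orthant form a basis of $\mathbb Z^n$. This basis is
$$T_N=\{u_i+u_{i+1}:i\in F,\ i-1\notin N\}\cup\{u_i:i\in N\}\cup\{u_i:i\notin F,\ i-1\notin N\}.$$

Define a linear form $f$ by letting $f(u_i)$ alternate between $0$ and $1$ along each path, with value $1$ at its spoke. Then $f=1$ on $T_N$. Moreover, $|f|\le1$ on every root: a deleted edge $i$ has $f(u_i)=0$, and an edge $i\notin F$ has roots $\pm(u_i-u_{i+1})$. Therefore
$$P_G\cap\operatorname{cone}(T_N)=\operatorname{conv}(\{0\}\cup T_N),$$
a simplex of normalized volume $1$.

**The cones tile the orthant.** Let $x=\sum x_iu_i$, where the $x_i$ are positive and linearly independent over $\mathbb Q$. Almost every point of the orthant has this form. We show that $x$ lies in exactly one cone.

Consider representations $x=\sum z_iu_i+\sum y_i(u_i+u_{i+1})$ with $y,z\ge0$ and $y_i=0$ for $i\notin F$. Thus $z_i=x_i-y_{i-1}-y_i$. We have
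$$z\ne0\quad\text{if $F$ is the whole rim},\tag{5}$$
because then $n$ is even, and $z=0$ would give $\sum(-1)^ix_i=0$.

Call a representation *greedy* if $\min(z_i,\ z_{i+1}+y_{i+1})=0$ for all $i\in F$. By the formula for $T_N$, a representation supported on $T_N$ is greedy. Its $n$ coefficients are nonzero by the choice of $x$, so it determines $N=\{i\in F:z_i>0\}$. Conversely, for any greedy representation this set $N$ is a matching, it is admissible by (5), and the representation is supported on $T_N$. So we must show that $x$ has exactly one greedy representation.

Define $\varphi_i:[0,x_i]\to[0,x_{i+1}]$ by $\varphi_i(s)=\min(x_i-s,\ x_{i+1})$ for $i\in F$, and $\varphi_i=0$ otherwise. Greedy representations are exactly the solutions of the cyclic system $y_i=\varphi_i(y_{i-1})$. A solution exists because the continuous self-map $\varphi_n\circ\dots\circ\varphi_1$ of $[0,x_1]$ has a fixed point.

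If $y$ and $y'$ are solutions, then $|y_i-y_i'|$ never increases around the cycle, so it is constant. If this constant were positive, each $\varphi_i$ would have slope $-1$ between $y_{i-1}$ and $y'_{i-1}$. Then $F$ would be the whole rim and $y_i=x_i-y_{i-1}$ for all $i$, contradicting (5). So the solution is unique.

**The count.** A matching $N$ of the rim is contained in $F$ for exactly $2^{n-|N|}$ sign vectors. Give a rim edge weight $2$ if it is outside $N$ and weight $1$ if it is inside. Since no two consecutive edges are inside,
$$\sum_N2^{n-|N|}=\operatorname{tr}\begin{pmatrix}2&1\\2&0\end{pmatrix}^{n}=(1+\sqrt3)^n+(1-\sqrt3)^n.$$
It remains to subtract the inadmissible pairs $(\sigma,N)$, in which $N=\emptyset$ and $\sigma$ alternates. There are two if $n$ is even and none if $n$ is odd. ∎

## References

Statement numbers refer to the arXiv versions.

[BHV] R. Bacher, P. de la Harpe, B. Venkov, *Séries de croissance et polynômes d'Ehrhart associés aux réseaux de racines*, Ann. Inst. Fourier 49 (1999), 727–762.

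[DDM] A. D'Alì, E. Delucchi, M. Michałek, *Many faces of symmetric edge polytopes*, Electron. J. Combin. 29(3) (2022), P3.24; arXiv:1910.05193.

[DHO] R. Davis, A. Higashitani, H. Ohsugi, *On the Ehrhart theory of generalized symmetric edge polytopes*, arXiv:2401.03383.

[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[HJM] A. Higashitani, K. Jochemko, M. Michałek, *Arithmetic aspects of symmetric edge polytopes*, Mathematika 65 (2019), 763–784; arXiv:1807.07678.

[M] E. J. McShane, *Extension of range of functions*, Bull. Amer. Math. Soc. 40 (1934), 837–842.

[OT1] H. Ohsugi, A. Tsuchiya, *The $h^*$-polynomials of locally anti-blocking lattice polytopes and their $\gamma$-positivity*, Discrete Comput. Geom. 66 (2021), 701–722; arXiv:1906.04719.

[OT2] H. Ohsugi, A. Tsuchiya, *Symmetric edge polytopes and matching generating polynomials*, Combinatorial Theory 1 (2021); arXiv:2008.08621.

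[W] N. Weaver, *Lipschitz Algebras*, 2nd ed., World Scientific, 2018.
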